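# Stable and unstable two-vector-soliton bound states near the Manakov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of dipole bound states of the coupled nonlinear Schrödinger equations when the cross-phase-modulation coefficient $\beta$ is close to the integrable value 1. For $\beta$ slightly below 1, every dipole whose frequency ratio $\Omega$ stays away from zero is proved to be unstable. No assumption is made on the separation of its solitons or on the relative size of its components. For $\beta$ slightly above 1 and $1/\sqrt2<\Omega<1$, we construct linearly stable dipoles. This disproves the conjecture that all multi-hump vector solitons of the non-integrable cubic model are linearly unstable. At large separation we derive an explicit quartic for the critical eigenvalues, which gives the stability window $0<\beta-1<(\frac3{64}+o(1))(1-\Omega^2)^2$.

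*Mathematics Subject Classification:* 35Q55, 35B35, 37K45.

**Key words:** linear stability; coupled NLS equations; vector-soliton bound states; Manakov system.

## 1. Introduction

The coupled nonlinear Schrödinger (NLS) equations describe the two polarizations of a pulse in a birefringent fiber [1]. They are integrable when the cross-phase-modulation coefficient $\beta$ equals 1 [2]. Besides single-hump vector solitons, they have bound states in which two solitons are in phase in one component and out of phase in the other [3, 4].

On numerical evidence, Yang conjectured that all multi-hump vector solitons are linearly unstable [4]. He later found an unstable eigenvalue of two-soliton states by formal asymptotics [5] and by tail matching [6]. The latter calculation assumes that the solitons are far apart and that one component is much smaller than the other. Pelinovsky and Yang [7], and Yagasaki and Yamazoe [8], studied the instability of multi-hump states near their bifurcations from scalar solitons. The authors of [7] also computed spectra at $\Omega=0.6$, and concluded that the one-node family is unstable for every $\beta\ne1$. At $\beta=1$ this family is spectrally stable, as proved by Ling, Pelinovsky and Su [9]. They observed that its eigenvalue of negative energy is isolated when $\Omega>1/\sqrt2$.

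In this paper we treat $\beta$ near 1 rigorously. For $\beta<1$, we remove both assumptions of [6]. For $\beta>1$, we show that the instability statement is false: there are linearly stable bound states, and their two solitons can be arbitrarily far apart. In that limit we also find where stability ends.

## 2. Dipole bound states: a review

Consider
$$iA_t+A_{xx}+(|A|^2+\beta|B|^2)A=0,\qquad iB_t+B_{xx}+(|B|^2+\beta|A|^2)B=0, \tag{2.1}$$
and solitary waves $A=r(x)e^{i\omega^2t}$, $B=R(x)e^{i\Omega^2t}$. We scale $\omega$ to 1, except when differentiating with respect to it. Write
$$U=(r,R),\quad P=r^2,\quad Q=R^2,\quad S=P+Q,\quad D=P-Q,\quad M=\textstyle\int P,\quad N=\int Q,$$
$$V_1=P+\beta Q,\quad V_2=Q+\beta P,\quad \mu=1-\Omega^2,\quad \epsilon=1-\beta,\quad \Gamma=\mu-\epsilon D .$$
The profile equations are $L_1r=L_2R=0$, where
$$L_1=-\partial_x^2+1-V_1,\qquad L_2=-\partial_x^2+\Omega^2-V_2=L_1-\Gamma. \tag{2.2}$$

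A *dipole* is a decaying solution with $r$ even and positive, and $R$ odd and positive for $x>0$. The type-II states of [6] are dipoles with $\Omega<1$. The type-I states become dipoles with $\Omega>1$ after exchanging the components and rescaling. For both types, $\Omega\to1$ as $\beta\to1$.

Differentiation gives the first integrals
$$w:=rR'-Rr'=\int_x^\infty\Gamma rR,\qquad z:=-\int_x^\infty rRw, \tag{2.3}$$
$$r'^2=P(1-\tfrac12V_1)+\beta z,\qquad R'^2=Q(\Omega^2-\tfrac12V_2)-\beta z. \tag{2.4}$$

For $\beta=1$ and $0<\Omega<1$ there are explicit solutions [10, 7, 9]:
$$r=\frac{\sqrt{2\mu}\,c_2}{\tau},\qquad R=\frac{\sqrt{2\mu}\,\Omega s_1}{\tau},\qquad \tau=c_1c_2-\Omega s_1s_2. \tag{2.5}$$
Here $c_j=\cosh\theta_j$, $s_j=\sinh\theta_j$, $\theta_1=x$ and $\theta_2=\Omega x+\sigma$. At $\sigma=0$ we get the *Manakov dipole* $U^0$. Let $\partial_j$, or a subscript $j$ on $\tau$ and $F=\ln\tau$, denote $\partial/\partial\theta_j$. Then
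$$\tau_x=\mu s_1c_2,\quad \tau^2F_{11}=\Omega^2+\mu c_2^2,\quad \tau^2F_{12}=-\Omega,\quad \tau^2F_{22}=1+\mu s_1^2. \tag{2.6}$$
Hence $P=2\partial_xF_1$ and $Q=2\Omega\,\partial_xF_2$, so that $M=4\omega$ and $N=4\Omega$. The function $S=2F_{xx}$ is the two-soliton reflectionless potential, whose only bound states are $r$ and $R$.

## 3. Linear-stability analysis of dipole bound states

Adding $f+ig$ to $U$ and linearizing gives $f_t=L_-g$, $g_t=-L_+f$, where
$$L_-=\mathrm{diag}(L_1,L_2),\qquad L_+=L_--2\begin{pmatrix}P&\beta rR\\ \beta rR&Q\end{pmatrix}.$$
As in [6], modes are proportional to $e^{i\lambda t}$. Thus $L_-L_+f=\lambda^2f$, and a non-real $\lambda$ means instability.

The symmetries and the variations of frequency and velocity span a six-dimensional invariant subspace. We call $U$ *linearly stable* if this subspace has a closed invariant complement in $H^1\times H^1$ on which all solutions are bounded in time. The spectrum is then real.

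We write $\langle f,g\rangle=\int f\cdot g$, without complex conjugation, and $\|\cdot\|$ for the $L^2$ norm. Let $\mathcal E$ be the space of (even, odd) pairs and $\mathcal O$ the space of (odd, even) pairs. By Sturm's theorem, $L_-\ge0$ on $\mathcal E$, with kernel spanned by $(r,0)$ and $(0,R)$. On $\mathcal O$, $L_-$ is invertible and has one negative eigenvalue.

**Theorem 1.** *Let $\Omega$ range over a compact subset of $(0,1)$. For small $|\beta-1|$, $U^0$ continues to a locally unique dipole. A pair of eigenvalues bifurcates from zero, with*
$$\lambda^2=\kappa(\Omega)(\beta-1)+O((\beta-1)^2), \tag{3.1}$$
$$\kappa=2\mu\Omega^3(1+\Omega)\int_{\mathbb R}\Big(\frac{\cosh2\Omega x}{\tau^4}+\frac{4G\tau_2}{\tau^5}\Big)dx>0,$$
*where $G=\Omega s_1c_1-s_2c_2$ and $\sigma=0$. If the compact set lies in $(1/\sqrt2,1)$, this dipole is linearly stable for all sufficiently small $\beta-1>0$.*

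**Theorem 2.** *For small $\mu>0$, this family extends to $|\beta-1|\le\mu^{3/2}$. It consists of two solitons a distance $\ln(8/\mu)+o(1)$ apart. For a fixed $c>0$, its eigenvalues in $\mathcal O$ with $0<|\lambda^2|<c\mu$ are the nonzero roots of*
$$\lambda^4-a_1\mu^2\lambda^2+a_0\mu^2(\beta-1)=0, \tag{3.2}$$
*where $a_1\to1$ and $a_0\to16/3$ uniformly as $\mu\to0$. There is a threshold*
$$\beta_*=1+\big(\tfrac3{64}+o(1)\big)\mu^2$$
*such that, in this range of $\beta$, the dipole has a purely growing mode if $\beta<1$, is linearly stable if $1<\beta<\beta_*$, and has a complex quartet of eigenvalues if $\beta>\beta_*$.*

**Theorem 3.** *For each $\Omega_0\in(0,1)$ there is $\beta_0<1$ such that every dipole with $\beta_0<\beta<1$ and $\Omega\ge\Omega_0$ has a purely growing mode.*

We use two criteria. The first follows the ideas of Grillakis [11] and Jones [12], and the second is a case of the index count in [13, 14].

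**Lemma.** *(a) If the form of $L_+$ is negative definite on a two-dimensional subspace of $\mathcal O\cap H^1$, the dipole has a purely growing mode.*

*(b) The dipole is linearly stable if the following conditions hold.*

1. *On $\mathcal E$, $L_+$ is invertible with two negative eigenvalues, and $\partial(M,N)/\partial(\omega^2,\Omega^2)$ is positive definite.*
2. *On $\mathcal O$, $L_+$ has one negative eigenvalue, and its kernel is spanned by $U'$.*
3. *Some real $f\in\mathcal O$ satisfies $L_-L_+f=\lambda^2f$ with $\lambda^2>0$ and $\langle L_+f,f\rangle<0$.*

*Proof.* (a) On $\mathcal O$, the operator $L_++\gamma^2L_-^{-1}$ is self-adjoint with strictly positive essential spectrum. Its second min-max value is negative at $\gamma=0$. On the positive subspace of $L_-$, which has codimension one, the operator is at least $2\gamma-C$. So the second min-max value vanishes at some $\gamma>0$, which gives $\lambda^2=-\gamma^2$.

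(b) The conserved energy $h=\langle L_+f,f\rangle+\langle L_-g,g\rangle$ has four negative directions. Let $Z_0$ be the symmetry subspace, spanned by
$$f=U',\ \partial_{\omega^2}U,\ \partial_{\Omega^2}U\qquad\text{and}\qquad g=xU,\ (r,0),\ (0,R).$$
Let $Z_1$ be spanned by $(f,0)$ and $(0,L_+f)$, with $f$ as in condition 3. By conditions 1 and 3, the symplectic form is nondegenerate on each of these invariant subspaces, and $h$ has two negative directions on each.

The symplectic complement $Z_2$ of $Z_0\oplus Z_1$ is invariant, and the three subspaces are $h$-orthogonal. Thus $h\ge0$ on $Z_2$. Since the kernel of $h$ lies in $Z_0$, $h$ is positive on $Z_2$. It is coercive there, being a compact perturbation of an $H^1$ norm. Finally, the motion in $Z_1$ is periodic. ∎

### 3.1 The integrable case

Let $\beta=1$ and $U=U^0$.

**The operator $L_+$.** The solutions of $L_+f=0$ that decay at $+\infty$ form a two-dimensional space. It is spanned by
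$$\partial_1U=\frac{\sqrt{2\mu}\,c_2}{\tau^2}(-\tau_1,\Omega),\qquad Y:=\partial_2U=\frac{\sqrt{2\mu}\,\Omega s_1}{\tau^2}(1,-\tau_2).$$
Both lie in $\mathcal O$, so they span the kernel, and $L_+$ is invertible on $\mathcal E$. Their determinant is $2\mu\Omega s_1c_2\tau_{12}/\tau^3$. For $x>0$ it has exactly one zero, which is simple, at $\tanh x\tanh\Omega x=\Omega$. By the Morse index theorem, $L_+$ has one negative Dirichlet eigenvalue on $(0,\infty)$.

Every element of $\mathcal O\cap H^1$ differs by a multiple of $U'$ from one that vanishes at $x=0$. So $L_+$ has one negative eigenvalue on $\mathcal O$. In $\mathcal E$, vanishing at $x=0$ is a single condition, so there are at most two negative eigenvalues. There are exactly two, because on the span of $\partial_{\omega^2}U$ and $\partial_{\Omega^2}U$ the form of $L_+$ equals
$$-\tfrac12\,\partial(M,N)/\partial(\omega^2,\Omega^2)=-\mathrm{diag}(1,1/\Omega).$$
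Thus condition 1 of the Lemma holds.

**The eigenvalue of negative energy.** Put $p_\pm=(R,\pm r)$. For every $\beta$, (2.2) gives
$$L_-p_\pm=\Gamma p_\mp. \tag{3.3}$$
At $\beta=1$ we also have $L_+p_-=\mu p_+$. Hence $\lambda=\mu$ is an eigenvalue, and $\langle L_+p_-,p_-\rangle=\mu(N-M)<0$. This mode was found in [7]. It is isolated when $\mu<\Omega^2$, that is, when $\Omega>1/\sqrt2$. We claim that it is then *simple in $\mathcal O$*. The proof uses product solutions, a form of the squared eigenfunctions (see [9]).

Let $H=-\partial_x^2-S$, $(\omega_1,\omega_2)=(1,\Omega)$ and $(U_1,U_2)=(r,R)$. Suppose that $\phi,\chi,\psi$ decay at $+\infty$ and solve $Hy=-k^2y$ with $k=k_\phi,k_\chi,k_\psi>0$. Direct differentiation gives
$$(H+k_\phi^2-k_\chi^2+k_\psi^2)\Big[\phi\int_x^\infty\chi\psi\Big]=2(\phi\chi)'\psi. \tag{3.4}$$
It follows, with $k=k_\phi$, that
$$\sum_lU_l\int_x^\infty\phi U_l=2(\phi'+k\phi). \tag{3.5}$$
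Indeed, $H+k^2$ maps both sides to $2S'\phi$, and both are $o(e^{-kx})$ at $+\infty$.

For $\nu=\pm\mu$, set $\Psi^\nu=f-\nu\mu^{-2}L_+f$. The eigenvalue problem at $\lambda=\mu$ becomes
$$(L_-+\nu)\Psi^\nu=2\rho\,U,\qquad \rho=U\cdot f=\tfrac12U\cdot(\Psi^\mu+\Psi^{-\mu}).$$
Choose $j$ and $\nu$, and take $\phi$ with $k^2=\omega_j^2+\nu$. By (3.4) and (3.5), one solution is
$$\Psi_l^\nu=\phi\Big[\int_x^\infty U_jU_l-2(k+\omega_j)\delta_{jl}\Big],\qquad \Psi_l^{-\nu}=U_j\int_x^\infty\phi U_l,\qquad \rho=(\phi U_j)'.$$
The four choices have distinct decay rates $k=\sqrt{1+\mu},\,1,\,\Omega,\,\sqrt{\Omega^2-\mu}$. They therefore span all solutions that decay at $+\infty$.

For the first and last rate, $\phi$ is not a bound state, and $\Psi_j^\nu\sim2(\omega_j-k)\phi$ grows like $e^{k|x|}$ at $-\infty$. So the eigenspace is spanned by the other two solutions. For these, $\rho$ is a nonzero multiple of $(rR)'$, which is even, whereas $\rho$ is odd when $f\in\mathcal O$. The eigenspace in $\mathcal O$ is thus one-dimensional. There is no Jordan chain, because $\langle L_+p_-,p_-\rangle\ne0$. This proves the claim.

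### 3.2 Bifurcation of asymmetry-related eigenvalues

We prove Theorem 1. Since $L_+$ is invertible on $\mathcal E$, the implicit function theorem gives a locally unique analytic branch in $\mathcal E\cap H^2$. Its components remain the ground states of $L_1$ on even functions and of $L_2$ on odd functions, so it consists of dipoles. Condition 1 persists.

**Splitting of the kernel.** Let $I(\sigma)=\int PQ$ along the family (2.5). The action whose Hessian is $L_+$ has the form $\mathcal S_\beta=\mathcal S_1-\frac12(\beta-1)\int PQ$. Differentiate the profile equation once in $\beta$. Differentiate $\mathcal S_1'(U_\sigma)=0$ twice in $\sigma$, which gives $\mathcal S_1'''[Y,Y,\cdot]=-L_+U_{\sigma\sigma}$. Combining the two yields the usual reduced-energy formula (compare [13])
$$\frac{d}{d\beta}\langle L_+Y,Y\rangle\Big|_{\beta=1}=-\tfrac12I''(0). \tag{3.6}$$

To find its sign, put $y=1/\tau$. Then $PQ=4\Omega^2y_x^2$ and $\tau_x\tau_{x\sigma}-\tau_\sigma\tau_{xx}=\mu G$. An integration by parts gives
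$$I'(\sigma)=4\Omega^2\int(y_xy_{x\sigma}-y_\sigma y_{xx})=4\Omega^2\mu\int\frac G{\tau^4}.$$
Differentiating once more,
$$I''(0)=-4\Omega^2\mu\int\Big(\frac{\cosh2\Omega x}{\tau^4}+\frac{4G\tau_2}{\tau^5}\Big).$$
At $\sigma=0$, both
$$G=\tfrac12(\Omega\sinh2x-\sinh2\Omega x)\quad\text{and}\quad\tau_2=c_1c_2(\tanh\Omega x-\Omega\tanh x)$$
have the sign of $x$. Hence $I''(0)<0$ for every $\Omega\in(0,1)$.

The vector $U'$ stays in the kernel, so the other zero eigenvalue of $L_+$ takes the sign of $\beta-1$. For $\beta<1$, $L_+$ has two negative eigenvalues on $\mathcal O$. For $\beta>1$, condition 2 holds. This agrees with the numerical count at $\Omega=0.6$ in [7].

If $\Omega>1/\sqrt2$, the eigenvalue $\mu^2$ of the real operator $L_-L_+$ on $\mathcal O$ is simple and isolated. It therefore stays real and keeps its negative energy. So condition 3 holds, and the dipole is linearly stable for small $\beta-1>0$.

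**The eigenvalue formula.** We show that at $\beta=1$
$$\big(\langle L_-^{-1}\partial_iU,\partial_jU\rangle\big)_{i,j}=\mathrm{diag}(1,1/\Omega). \tag{3.7}$$
By (2.6), $L_-^{-1}Y=(r\phi,R\psi)$, where
$$\phi=\frac{\tanh\Omega x}{2\mu},\qquad \psi=\frac{\coth x-\mu x}{2\mu\Omega}.$$
The off-diagonal entry is $\int(\phi\,\partial_xF_{11}+\Omega\psi\,\partial_xF_{12})$. Its integrand is the derivative of
$$\phi F_{11}+\Omega\psi F_{12}+\frac{\Omega}{2\mu\tau s_1c_2},$$
which is smooth at $x=0$ and decays. So this entry vanishes. Next, $L_-^{-1}U'=-\frac12xU$ gives
$$\langle L_-^{-1}U',\partial_jU\rangle=-\tfrac12\int x\,\partial_x^2F_j=1.$$
Since $U'=\partial_1U+\Omega\,\partial_2U$, (3.7) follows.

The double root $\lambda^2=0$ of $L_+f=\lambda^2L_-^{-1}f$ is therefore semisimple. One root stays at zero, with eigenfunction $U'$. To first order, the other satisfies
$$\lambda^2\Big(\frac1\Omega-\frac1{1+\Omega}\Big)=-\tfrac12(\beta-1)I''(0).$$
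This is (3.1). ∎

### 3.3 Widely separated bound states

We prove Theorem 2. Put $\Delta=\ln(8/\mu)$. Since
$$2\tau=(1-\Omega)\cosh(1+\Omega)x+(1+\Omega)\cosh(1-\Omega)x,$$
we have $\tau\sim1+e^{2x-\Delta}$ near $x=\Delta/2$. As $\mu\to0$, the restrictions of $U^0$ and $\mu\partial_\mu U^0$ to $x>0$, shifted by $\Delta/2$, converge in $H^2$ to $(1,1)\operatorname{sech}x$ and $\frac12(1,1)\operatorname{sech}'x$.

In the integral for $\kappa$, the first term is asymptotic to $4/(3\mu)$ and the second is $O(\Delta)$. Hence $\kappa\to16/3$.

In the same limit, $L_+$ becomes $-\partial_x^2+1-6\operatorname{sech}^2x$ in the direction $(1,1)$, and $-\partial_x^2+1-2\operatorname{sech}^2x$ in the direction $(1,-1)$. Its kernel is spanned by $(1,1)\operatorname{sech}'x$ and $(1,-1)\operatorname{sech}x$. We use the standard cut-off argument that transfers invertibility bounds from such a limit operator to $\mathcal E$ or $\mathcal O$ for small $\mu$.

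**Step 1: an inverse bound at $\beta=1$.** Let $\mu$ be complex, with $|\mu-\mu_0|\le\vartheta\mu_0$, where $\mu_0>0$ is small and $\vartheta$ is a small fixed number. In the estimates, $\Delta$ is evaluated at $\mu_0$. On this disc, $|\tau|$ is comparable to the sum of the moduli of its two terms. So (2.5) gives
$$\|U^0\|_{H^2}\le C,\qquad |U^0|+|U^{0\prime}|\le C\mu_0^{1/2}e^{|x|},\qquad \|D\|_\infty\le C\mu_0\Delta .$$
By Cauchy's estimate on a larger disc, $U^0$ and $\mu\partial_\mu U^0$ vary by $O(\vartheta)$ in $H^2$.

Set $\phi_1=\mu\partial_\mu U^0$ and $\phi_2=p_-\tanh x$. They lie in $\mathcal E$ and approximate the limiting kernel. From $N=4\Omega$ and $L_+p_-=\mu p_+$ we get
$$L_+\phi_1=\mu(0,R),\qquad \langle\phi_1,(0,R)\rangle=O(\mu_0),\qquad \langle\phi_2,(0,R)\rangle=-4+O(\vartheta)+o(1),$$
$$\|L_+\phi_2\|=O(\mu_0^{1/2}),\qquad \langle L_+\phi_2,\phi_2\rangle=\int(S\operatorname{sech}^4x-\mu D\tanh^2x)=O(\mu_0).$$
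Let $L_+f=q$. Write $f=\alpha_1\phi_1+\alpha_2\phi_2+f^\perp$, with $f^\perp$ orthogonal to $\phi_1(\mu_0)$ and $\phi_2(\mu_0)$. Then
$$\|f^\perp\|_{H^2}\le C\|L_+f^\perp\|\le C(\|q\|+\mu_0|\alpha_1|+\mu_0^{1/2}|\alpha_2|).$$
Pairing the equation with $\phi_1$ and then with $\phi_2$ gives
$$|\alpha_2|\le C(\|q\|/\mu_0+\mu_0|\alpha_1|),\qquad |\alpha_1|\le C(\|q\|/\mu_0+|\alpha_2|+\mu_0^{1/2}|\alpha_1|).$$
Hence $\|L_+^{-1}\|_{L^2\to H^2}\le C/\mu_0$ on $\mathcal E$.

**Step 2: existence and condition 1.** Let $\epsilon$ be complex, with $|\epsilon|\le\mu_0^{5/4}$. The function $\sqrt{2/(1+\beta)}\,U^0$ solves the profile equations up to a multiple of $\epsilon D(r,-R)$, of norm $O(|\epsilon|\mu_0\Delta)$. Since $|\epsilon|\Delta/\mu_0\to0$, the contraction principle gives a solution, analytic in $(\mu,\epsilon)$, with
$$\|U-U^0\|_{H^2}\le C|\epsilon|\Delta\le\varrho:=\mu_0^{6/5}.$$
The operator $L_+$ stays invertible on $\mathcal E$. For real parameters, $U$ is a dipole as in Section 3.2.

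The differences $M-4$ and $N-4\Omega$ are $O(\varrho)$. By Cauchy's estimate, their $\mu$-derivatives at $\mu_0$ are $O(\mu_0^{1/5})$. The masses are homogeneous of degree one in $(\omega,\Omega)$, so $\partial(M,N)/\partial(\omega^2,\Omega^2)\to\mathrm{diag}(2,2)$. Thus condition 1 holds. From now on $\mu=\mu_0$ is real.

**Step 3: a scalar characteristic function.** We work in $\mathcal O$. Put $K=\mu L_-^{-1}$ and $\lambda^2=\mu\zeta$, so that the eigenvalue problem is $L_+f=\zeta Kf$.

Let $\Pi_1$ and $\Pi_2$ be the $\langle\cdot,\cdot\rangle$-orthogonal projections on $(R,0)$ and $(0,r)$. Put $\Pi=\Pi_1+\Pi_2$ and $\Lambda=(1-\Pi)L_-(1-\Pi)$. By (3.3) and $\|\epsilon D\|_\infty=O(\mu\varrho)$,
$$L_-=\mu(\Pi_1-\Pi_2)+\Lambda+O(\mu\varrho).$$
The operator $\Lambda+\Pi$ has a uniformly bounded inverse. Therefore
$$K=\Pi_1-\Pi_2+\mu(1-\Pi)(\Lambda+\Pi)^{-1}+O(\varrho).$$
In particular $K$ is uniformly bounded, and it varies by $O(\varrho)$ as $\epsilon$ ranges over its disc.

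To remove the translation mode, set
$$\tilde K=K-\frac{\mu}{M+N}\langle\cdot,xU\rangle xU,\qquad T(\zeta)=L_++\langle\cdot,U'\rangle U'-\zeta\tilde K .$$
Because $KU'=-\frac\mu2xU$, we have $\tilde KU'=0$. Pairing with $U'$ shows that $T(\zeta)$ has a kernel exactly when $\zeta\neq0$ is an eigenvalue, or when $\zeta=0$ and $\ker L_+$ is larger than the span of $U'$. Since $U$ decays exponentially outside the two solitons, $\tilde K-K$ is $O(\mu\Delta^2)$ and varies by $O(\varrho)$.

Let $e=p_-/\|p_-\|$, evaluated at $\beta=1$. The operator $T(\zeta)+\langle\cdot,e\rangle e$ is uniformly invertible for $|\zeta|\le c$. So $T(\zeta)$ has a kernel exactly at the zeros of
$$\Phi(\zeta)=1-\langle f_\zeta,e\rangle,\qquad f_\zeta=(T(\zeta)+\langle\cdot,e\rangle e)^{-1}e .$$

As $\mu\to0$, $\tilde K$ tends to $\langle\cdot,e_+\rangle e_-+\langle\cdot,e_-\rangle e_+$, where $e_\pm=\frac12(1,\pm1)\operatorname{sech}x$. The limit operator satisfies $\langle L_+^{-1}e_+,e_+\rangle=-\frac14$. Solving the limit problem gives
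$$\Phi(\zeta)\to\frac{\zeta^2}{4+\zeta^2}$$
uniformly for $|\zeta|\le c$. Hence $\Phi$ has exactly two zeros $\zeta_1,\zeta_2$ in this disc. Their sum and product are contour integrals of $\Phi'/\Phi$, so they are analytic in $\epsilon$ and vary by $O(\varrho)$.

**Step 4: the quartic.** At $\beta=1$ the zeros are $0$ and $\mu$, by Section 3.1. By (3.1), $\partial_\beta(\zeta_1\zeta_2)=\kappa$ there. Apply Cauchy's estimates on the disc of radius $\mu^{5/4}$. For $|\epsilon|\le\mu^{3/2}$ they give
$$\zeta_1+\zeta_2=\mu+O(\mu^{29/20}),\qquad \partial_\beta(\zeta_1+\zeta_2)=O(\mu^{-1/20}),\qquad \partial_\beta(\zeta_1\zeta_2)=\kappa+O(\mu^{1/5}).$$
This proves (3.2).

The discriminant $(\zeta_1-\zeta_2)^2$ equals $\mu^2$ at $\beta=1$, and its $\beta$-derivative is $-\frac{64}3+o(1)$. It therefore has a unique real zero $\beta_*$ in this range, of the stated form. For $\beta<1$ one root $\zeta$ is negative, and for $\beta>\beta_*$ both are non-real.

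For $1<\beta<\beta_*$, we have $0<\zeta_1<\zeta_2$. Since $\Phi(0)\ne0$ throughout this interval, condition 2 continues to hold from $\beta$ near 1. At the larger root, $\Phi'(\zeta_2)>0$. Also $\Phi'(\zeta)=-\langle\tilde Kf_\zeta,f_\zeta\rangle$, so
$$\langle L_+f_{\zeta_2},f_{\zeta_2}\rangle=-\zeta_2\Phi'(\zeta_2)<0.$$
The eigenfunction differs from $f_{\zeta_2}$ by a multiple of $U'$. Thus condition 3 holds, and the dipole is linearly stable. ∎

### 3.4 Arbitrary dipoles for $\beta<1$

We prove Theorem 3. In this subsection all integrals are over $x>0$, and $\mathcal O\cap H^1$ is identified with the $H^1$ pairs satisfying $f_1(0)=0$. Put $y_1=r'/r$, $y_2=R'/R$ and $\eta=r(0)^2$. By (2.4),
$$R'(0)^2=-\beta z(0)=\eta(1-\eta/2),\qquad w(0)=\eta\sqrt{1-\eta/2}, \tag{3.8}$$
$$y_1'=-\tfrac12V_1-\frac{\beta z}P,\qquad y_2^2-y_1^2=-\mu+\tfrac12\epsilon D-\frac{\beta zS}{PQ}. \tag{3.9}$$

**An exact identity.** For any dipole, define
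$$X=\Big(Rw,\ -rw+\frac{2\mu}\beta R'\Big)\in\mathcal O .$$
For $U^0$ this is a multiple of $Y$. The relations
$$L_1(Rw)=r(2\Gamma Q'+\Gamma'Q),\qquad L_2(rw)=R(2\Gamma P'+\Gamma'P),\qquad L_2R'=RV_2'$$
give
$$L_+X=3\epsilon D\,(-rQ',\,RP'). \tag{3.10}$$
Hence $\beta\langle L_+X,X\rangle=-3\epsilon\int D(\beta S'z'-\mu P'Q')$.

Let $E=\frac14(P'Q''-Q'P'')$. The profile equations imply
$$E=z'(y_1y_2-1+V_1)-\Gamma PQy_1,\qquad E'=\beta S'z'-\mu P'Q'+\tfrac32\epsilon DP'Q'.$$
Since $3\int DE'=\int(DE'-2D'E)$, we obtain
$$\beta\langle L_+X,X\rangle=-\epsilon\int\mathcal F+4\epsilon^2\int D^2P'Q', \tag{3.11}$$
where $\mathcal F=\beta DS'z'-\Gamma DP'Q'-2D'E$. Using $z'=PQ(y_2-y_1)$ and then (2.4),
$$\begin{aligned}\mathcal F&=z'\big[\beta DS'-2D'y_1y_2+2P'(\Omega^2-V_2)-2Q'(1-V_1)\big]\\&=4w^2\Big(Sy_1y_2+\frac{1+\beta}2PQ\Big)+4\beta z(y_2-y_1)(P^2y_1+Q^2y_2).\end{aligned} \tag{3.12}$$

**Localization.** Suppose the theorem is false. By part (a) of the Lemma, there is a sequence of dipoles with $\epsilon\downarrow0$ and $\Omega\ge\Omega_0$ such that

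(H) $L_+$ has no two-dimensional negative subspace in $\mathcal O$.

We pass to subsequences freely. Adding the equations (2.4) gives $S\le4\max(1,\Omega^2)$. Since $w(0)>0$, $\Gamma$ is positive somewhere, so $\Omega^2\le1+C\epsilon$. Thus $U$ and $U'$ are uniformly bounded, and $\Omega\to\Omega_*\in[\Omega_0,1]$.

For a cut-off function $\chi$,
$$\langle L_+\chi U,\chi U\rangle=\int\chi'^2S-2\int\chi^2(PV_1+QV_2).$$
So each point far from the origin with $S\ge\Omega_0^2$ carries a negative direction, supported in an interval of fixed length. By (H), all such points lie within a bounded distance of one point $\xi$. Where $S\le\Omega_0^2$, (2.4) gives
$$S''=4(P+\Omega^2Q)-3(PV_1+QV_2)\ge\Omega_0^2S.$$
Hence $S\le C(e^{-\Omega_0x}+e^{-\Omega_0|x-\xi|})$.

**Case 1: $\Omega_*<1$.** Here $\Gamma=\mu+O(\epsilon)>0$, so $w>0$ and
$$\tfrac12w(0)^2=\int\Gamma rRw=(\mu+O(\epsilon))|z(0)|.$$
With (3.8) this gives $\eta=2\mu+O(\epsilon)$. So $U$ converges locally to the Manakov dipole, which already has a compactly supported negative direction. By (H) there is no distant pulse, and the convergence holds in $H^2$. Then $U$ lies on the branch of Theorem 1, where $L_+$ has two negative eigenvalues on $\mathcal O$. This contradicts (H).

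In the remaining cases $\Omega_*=1$. Then $m:=\|\Gamma\|_\infty\to0$ and $\|w\|_\infty\le Cm$. By (3.8), either $\eta\to2$ or $\eta\to0$.

**Case 2: $\eta\to2$.** Locally, $r\to\sqrt2\operatorname{sech}x$ and $R/R'(0)\to\frac12(\sinh x+x\operatorname{sech}x)$. Thus $w/R'(0)\to\sqrt2$, and the limit of $z/R'(0)^2$ tends to $+\infty$ as $x\to\infty$. Fix $l$ so large that eventually $z(l)>0$, $P(l)\le\frac14$ and $y_1(l)\le-\frac12$.

Since $z(\infty)=0$, $w$ has a first zero $x_1>l$. On $[l,x_1]$ we have $z>0$, so $y_1\le-\frac12$ by (3.9). As $y_2(x_1)=y_1(x_1)<0$, $R'$ has a first zero $x_2\in(l,x_1)$. There $V_2\ge\Omega^2$, so $Q(x_2)\ge\frac12$.

On an interval of fixed length ending at $x_2$, we then have $Q\ge\frac14$, $y_2-y_1\ge\frac12$ and $P\ge P(x_1)$. Integrating $z'=PQ(y_2-y_1)$ gives $z(x_1)\ge cP(x_1)$. But the second identity in (3.9) gives $z(x_1)/P(x_1)\to0$, a contradiction.

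**Case 3: $\eta\to0$.** There is now a single pulse. Let $\xi\to\infty$ be the point where $S$ is largest. Then $S\le Ce^{-\Omega_0|x-\xi|}$. Since $w\to0$,
$$U(\cdot+\xi)\to\sqrt2(\cos\alpha,\sin\alpha)\operatorname{sech}x$$
for some $\alpha$.

Fix $l$ so that $V_1,V_2\le\frac1{10}$ for $|x-\xi|\ge l$. Comparison in the Riccati equations $y_1'=1-V_1-y_1^2$ and $y_2'=\Omega^2-V_2-y_2^2$ gives
$$|y_1|\le\tanh x,\quad |y_2|\le\Omega\coth\Omega x\quad\text{on }(0,\xi-l],$$
$$y_1,y_2\ge\tfrac12\ \text{ on }[1,\xi-l],\qquad y_1,y_2\le-\tfrac12\ \text{ on }[\xi+l,\infty),$$
and $|y_1|,|y_2|\le C$ for $x\ge1$.

It follows that $rR\ge c\eta e^x$ on $[1,\xi+l]$, so $\xi\le C\ln(1/\eta)$. By (2.3), $|w|\le\eta+Cm\,rR$ for $x\le\xi+l$, and $|w|\le Cm\,rR$ for $x\ge\xi-l$. Integrating $(\ln R/r)'=w/(rR)$, we get
$$|\ln(R/r)|\le C(1+mx),\qquad x\ge1. \tag{3.13}$$
As $m\xi=o(\ln(1/\eta))$, both $\int_1^\infty P^2$ and $\int rR$ eventually exceed $\eta^{1/20}$.

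*Smallness of $\epsilon$.* We have
$$\langle L_+f,f\rangle\le\langle L_-f,f\rangle-2\epsilon\int(Pf_1^2+Qf_2^2).$$
Apply this on the span of $(r\min(x,1),0)$ and $(0,R)$. The values of the form of $L_-$ on these vectors are $\int_0^1P\le C\eta$ and $0$. So (H) forces $\epsilon\le C\eta^{19/20}$. Then $w(0)=\int\Gamma rR$ gives $m\le C\eta^{19/20}$.

Consequently $\epsilon\xi^2\to0$ and $m\xi\to0$. By (3.13), $R/r$ is comparable to $\min(x,1)$ on $[0,\xi+l]$. Thus $\int rR\ge c$, and
$$m\le C(\eta+\epsilon\|D\|_\infty). \tag{3.14}$$

*Smallness of $D$.* The function $g=r-R-\sqrt\eta\,e^{-x}$ satisfies
$$g(0)=0,\qquad g'(0)=O(\eta^{3/2}),\qquad L_1g=-\Gamma R+V_1\sqrt\eta\,e^{-x}.$$
Since $r\le\sqrt\eta\cosh x$, we have $|(g'r-gr')'|\le C(m+\eta)P$ on $[0,\xi+l]$. Also $\int_0^xP\le CP(x)$ there. Two integrations give $|g|\le C(m+\eta)xr$.

Beyond $\xi+l$, use $|(\ln R/r)'|\le Cm$ and $|D|\le S|\ln(R/r)|$. Altogether $\|D\|_\infty\le C(m+\eta)\xi$. With (3.14), this yields
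$$m\le C\eta,\qquad \|D\|_\infty\le C\eta\xi,\qquad \epsilon\|D\|_\infty=o(\eta).$$
Hence $\alpha=\pi/4$, and $w(0)=\int\Gamma rR$ gives $\eta\sim2\mu$.

*The second negative direction.* Put $t=\tanh(x-\xi)$. Near the pulse,
$$P,Q\to1-t^2,\qquad y_1,y_2\to-t,\qquad w/\mu\to1-t,\qquad z/\mu\to-\tfrac12(1-t)^2 .$$
Formula (3.12), with $y_2-y_1=w/(rR)$, then gives
$$\mathcal F/\mu^2\to4(1-t^2)(1-t)^2(1+t).$$
The bounds above also give $|\mathcal F|\le C\mu^2S$. By dominated convergence,
$$\mu^{-2}\int\mathcal F\to4\int_{-1}^1(1-t)^2(1+t)\,dt=\frac{16}3 .$$
Since $\epsilon\xi^2\to0$, (3.10) and (3.11) imply
$$\langle L_+X,X\rangle=-\big(\tfrac{16}3+o(1)\big)\epsilon\mu^2,\qquad \langle L_+X,(0,R)\rangle^2=O(\epsilon^2\mu^2\xi^2)=o(\epsilon\mu^2).$$
The form of $L_+$ at $(0,R)$ equals $-2\int Q^2\to-\frac83$. So $L_+$ is negative definite on the span of $X$ and $(0,R)$. This contradicts (H). ∎

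## 4. Discussion

We have shown that the integrable value $\beta=1$ is a stability boundary for dipoles. Just below it, every dipole with $\Omega\ge\Omega_0$ is unstable, whatever its separation and polarization. This includes both types of state in [6]. Just above it, there are linearly stable dipoles for every $\Omega\in(1/\sqrt2,1)$. The computations of [7] were made at $\Omega=0.6$, where the eigenvalue of negative energy is embedded in the continuous spectrum, so they could not detect these states.

Equation (3.2) can be compared formally with the phase quartic of [6]. Evaluate the latter with the data of the equal-frequency vector soliton as $\beta\to1$: tail coefficient 2, $e^{-\Delta}=\mu/8$, and mass Jacobian $M_\omega N_\Omega-M_\Omega N_\omega\sim12/(1-\beta)$. The result is
$$\lambda^4+\tfrac{16}3(\beta-1)\mu^2=0,$$
which has an unstable root for every $\beta\ne1$. This is (3.2) without its middle term. That term is of second order in the tail overlap, but it is comparable to the others when $\beta-1=O(\mu^2)$, and it opens the stability window. At $\beta_*$ two real eigenvalues of opposite energy collide, which is a Hamiltonian Hopf bifurcation.

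Several questions remain open. Our results concern dipoles with $\beta$ near 1, and the compactness argument gives no explicit value of $\beta_0$. For $\beta>1$ and $\Omega\le1/\sqrt2$ we have not decided stability, although the numerical results of [7] indicate an oscillatory instability. Finally, the stable dipoles carry a mode of negative energy, so their nonlinear stability does not follow from the present analysis.
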